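\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Max-Sum Diversification, Monotone Submodular Functions and
Nearest Neighbors: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Max-sum diversification asks for a set of points in a metric space that is
both valuable and spread out. Value is measured by a monotone submodular
function, and spread by the sum of pairwise distances. Borodin, Jain, Lee and
Ye proved that under a cardinality constraint a greedy algorithm finds at least
half of the optimum. We prove this theorem, for the same algorithm and in full
generality, in a few lines. Each greedy point is matched in turn to the nearest
unmatched optimal point, an ordering that Grinberg and Petrov used for
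ultrametrics. One triangle inequality for each pair of optimal points is then
enough. We also shorten the analysis of local search under a matroid
constraint. Both proofs give ratio $2\sigma$ when the triangle inequality holds
only up to a factor $\sigma$.
\end{abstract}

\section{Introduction}

A page of search results, a summary of a document or a choice of sites for
facilities should consist of good items that are not too much alike. Max-sum
diversification expresses both wishes in one objective: the quality $f(S)$ of
the chosen set $S$, plus a multiple of the sum of the distances within $S$.

The main theorem of Borodin, Jain, Lee and Ye~\cite[Theorem~1]{BJLY} concerns
monotone submodular $f$ and the constraint $|S|=p$. It says that a greedy
algorithm, which adds one point at a time and counts marginal quality at half
its worth, is a 2-approximation. Their proof bounds the gain of each step from
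below in terms of the whole optimal solution. This is delicate because the
algorithm may already have taken some optimal points and cannot take them
again. The current and optimal solutions are therefore split into three parts,
four relations among the parts are added with multipliers that depend on their
sizes, and boundary cases are treated separately.

Our proof compares each greedy step with a single optimal point. We let the
greedy points, in order, each claim the nearest optimal point not yet claimed.
This rule deals with the overlap, since a point is its own nearest neighbor.
It also bounds every distance in the optimal solution by twice a distance that
the algorithm had the option of collecting. No averaging, multipliers or case
analysis are needed, and the proof uses no outside result.

Borodin et al.\ also show that local search is a 2-approximation under any
matroid constraint~\cite[Theorem~2]{BJLY}. As a complement we give a shorter
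version of their proof of that result, which has the side effect of improving
the known ratio under a relaxed triangle inequality.

Section~\ref{sec:related} reviews earlier proofs and the origin of the ideas
used here, and Section~\ref{sec:formu} defines the problem.
Section~\ref{sec:greedy} contains the whole proof of the main theorem.
Section~\ref{sec:matroid} treats matroids, and Section~\ref{sec:concl} closes
with a question.

\section{Related Work}
\label{sec:related}

The case $f=0$ is known as max-sum dispersion. Ravi, Rosenkrantz and
Tayi~\cite{RRT} proved ratio 4 for greedily adding points, and Hassin,
Rubinstein and Tamir~\cite{HRT} obtained ratio 2 by greedily adding pairs.
Birnbaum and Goldman~\cite{BG} then showed, using factor-revealing linear
programs, that adding single points already gives ratio 2. Gollapudi and
Sharma~\cite{GS} brought in a modular quality function and reduced the
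resulting problem to dispersion.

For submodular quality, the proofs of the greedy bound known to us all follow
Borodin et al.~\cite{BJLY}. This includes the extension to relaxed triangle
inequalities by Abbasi Zadeh and Ghadiri~\cite{AG} and the recent
differentially private version of Zadicario and Milo~\cite{ZM}. These proofs
estimate, at every step, the average distance from the current solution to the
unused optimal points. We bypass that estimate and do not reprove it.

The work closest to our argument is that of Grinberg and Petrov~\cite{GP},
which grew out of Bhargava's $P$-orderings in number theory. They show that for
ultrametric distances and modular weights, the ordinary greedy algorithm is
exactly optimal. Their proof lists a competing set by projecting the greedy
points onto it one after another, and the ordering in Lemma~\ref{lem:order} is
theirs. Our observation is that in an arbitrary metric this ordering loses only
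a factor of 2, and that this is just the factor by which the algorithm
of~\cite{BJLY} favors distance over quality. For the submodular term we use the
classical argument of Fisher, Nemhauser and Wolsey~\cite{FNW}.

For matroid constraints, the ratio 2 for local search is due to Borodin et al.\
and, for dispersion, independently to Abbassi, Mirrokni and Thakur~\cite{AMT}.
Section~\ref{sec:matroid} keeps the count over triples used in~\cite{BJLY}. The
change is that we apply it to two entire bases, letting a common element be
exchanged with itself. Cevallos, Eisenbrand and Zenklusen~\cite{CEZ} include
such trivial exchanges in their analysis for distances of negative type.

\section{Problem Formulation}
\label{sec:formu}

Throughout, $U$ is a set of $n$ points and $d$ is a metric on $U$; we allow
distinct points to be at distance zero. We abbreviate $S\cup\{u\}$ to $S+u$ and
$S\setminus\{u\}$ to $S-u$. The function $f:2^U\to\mathbb{R}_{\ge0}$ is
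monotone and submodular. In terms of the marginal values
$f_u(S)=f(S+u)-f(S)$, these two properties together say that
\[
0\le f_u(T)\le f_u(S)\qquad\text{for all } S\subseteq T\subseteq U
\text{ and } u\in U.
\]
Given $\lambda\ge0$, the objective is
\[
\phi(S)=f(S)+\lambda d(S),\qquad\text{where }
d(S)=\sum_{\{u,v\}\subseteq S}d(u,v).
\]

\medskip
\noindent{\sc Problem 1.} {\tt Max-Sum $p$ Diversification}

\noindent Given an integer $1\le p\le n$, maximize $\phi(S)$ over the sets
$S\subseteq U$ with $|S|=p$.
\medskip

An algorithm is an $\alpha$-approximation if its output $S$ always satisfies
$\phi(O)\le\alpha\,\phi(S)$, where $O$ is an optimal solution. In running
times, an evaluation of $f$ or of one distance counts as one step.

\section{Submodular Functions}
\label{sec:greedy}

\begin{theorem}[Borodin, Jain, Lee and Ye]
\label{thm:main}
For every monotone submodular $f$, the greedy algorithm below is a
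2-approximation for Problem~1, however ties are broken. It runs in time
$O(np)$.
\end{theorem}

Write $d_u(S)=\sum_{v\in S}d(u,v)$. The algorithm is that of~\cite{BJLY}; we
have doubled its score to avoid fractions.

\medskip
\noindent{\sc Greedy Algorithm}

\noindent $G_0=\emptyset$\\
for $j=1,\dots,p$\\
\hspace*{2em}let $g_j$ be a point $u\in U\setminus G_{j-1}$ with the largest
score $f_u(G_{j-1})+2\lambda d_u(G_{j-1})$\\
\hspace*{2em}$G_j=G_{j-1}+g_j$\\
return $G=G_p$
\medskip

The metric enters only through the following lemma.

\begin{lemma}
\label{lem:order}
Every set $O$ of $p$ points can be listed as $o_1,\dots,o_p$ so that, whenever
$i<j$,
\[
o_j\ne g_i\qquad\text{and}\qquad d(o_i,o_j)\le 2\,d(g_i,o_j).
\]
\end{lemma}

\begin{proof}
For $i=1,\dots,p$, let $o_i$ be a point of $O\setminus\{o_1,\dots,o_{i-1}\}$
nearest to $g_i$, taking $g_i$ itself if it is available. If $i<j$, then $o_j$
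was available at step $i$ and was passed over. Hence $o_j\ne g_i$, and
\[
d(o_i,o_j)\le d(o_i,g_i)+d(g_i,o_j)\le 2\,d(g_i,o_j).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
List an optimal solution $O$ as in Lemma~\ref{lem:order}. Summing over the
pairs $i<j$ gives
\begin{equation}
\label{eq:d}
d(O)\le 2\sum_{j=1}^p d_{o_j}(G_{j-1}).
\end{equation}
Add $o_1,\dots,o_p$ to $G$ one at a time. Each $o_j$ joins a superset of
$G_{j-1}$, so monotonicity and submodularity give
\begin{equation}
\label{eq:f}
f(O)\le f(G\cup O)\le f(G)+\sum_{j=1}^p f_{o_j}(G_{j-1}).
\end{equation}
By the lemma $o_j\notin G_{j-1}$, so at step $j$ the score of $o_j$ is at most
that of $g_j$. Therefore
\begin{align*}
\phi(O)
&\le f(G)+\sum_{j=1}^p\bigl[f_{o_j}(G_{j-1})+2\lambda d_{o_j}(G_{j-1})\bigr]\\
&\le f(G)+\sum_{j=1}^p\bigl[f_{g_j}(G_{j-1})+2\lambda d_{g_j}(G_{j-1})\bigr]\\
&= 2f(G)-f(\emptyset)+2\lambda d(G)\;\le\;2\phi(G).
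\end{align*}
As for the running time, store $d_u(G_j)=d_u(G_{j-1})+d(u,g_j)$ for every $u$,
as in~\cite{BG,BJLY}. Each of the $p$ rounds then takes $O(n)$ steps.
\end{proof}

Setting $f=0$ recovers the bound of Birnbaum and Goldman.

\begin{corollary}
Repeatedly adding a point of largest total distance to the points already
chosen is a 2-approximation for max-sum dispersion.
\end{corollary}

The constant is known to be exact for this algorithm~\cite{BG}. To see this for
any $p\ge2$, take $f=0$, $\lambda=1$ and $2p$ points, where $p$ special points
are at distance 2 from one another and all other distances are 1. The algorithm
may break ties so that it never takes a special point.

\section{Matroids and Local Search}
\label{sec:matroid}

Now let $\mathcal M$ be a matroid of rank $p$ on $U$.

\medskip
\noindent{\sc Problem 2.} {\tt Max-Sum Diversification for Matroids}

\noindent Maximize $\phi(S)$ over the independent sets $S$ of $\mathcal M$.
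\medskip

Because $\phi$ is monotone, some basis is optimal. We assume $p\ge2$, since
otherwise there are at most $n$ bases to inspect. The algorithm is again taken
from~\cite{BJLY}.

\medskip
\noindent{\sc Local Search Algorithm}

\noindent extend an independent pair of largest $\phi$-value to a basis $S$\\
while some $s\in S$ and $u\notin S$ give a basis $S-s+u$ with
$\phi(S-s+u)>\phi(S)$\\
\hspace*{2em}replace $S$ by $S-s+u$\\
return $S$

\begin{theorem}[Borodin, Jain, Lee and Ye]
\label{thm:ls}
Local search is a 2-approximation for Problem~2.
\end{theorem}

Like the original proof, ours relies on a classical exchange property of
matroids.

\begin{lemma}[Brualdi~\cite{Bru}]
\label{lem:exchange}
For any bases $S$ and $O$ of a matroid there is a bijection
$\pi:S\setminus O\to O\setminus S$ such that $S-s+\pi(s)$ is a basis for every
$s\in S\setminus O$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:ls}]
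If $p=2$ the starting basis is optimal, so let $p\ge3$. Let
$S=\{s_1,\dots,s_p\}$ be the output and $O$ an optimal basis. Extend the
bijection of Lemma~\ref{lem:exchange} by the identity on $S\cap O$, and put
$o_i=\pi(s_i)$ and $S_i=S-s_i$. Then $o_i\notin S_i$ and
$\phi(S_i+o_i)\le\phi(S_i+s_i)$ for every $i$, that is,
\begin{equation}
\label{eq:local}
f_{o_i}(S_i)+\lambda d_{o_i}(S_i)\le f_{s_i}(S_i)+\lambda d_{s_i}(S_i).
\end{equation}
Sum $d(o_i,o_j)\le d(o_i,s_k)+d(o_j,s_k)$ over all pairs $\{i,j\}$ and all
$k\notin\{i,j\}$. Every term $d(o_i,o_j)$ occurs $p-2$ times, and so does every
term $d(o_i,s_k)$ with $k\ne i$. Hence
\begin{equation}
\label{eq:d2}
d(O)\le\sum_{i=1}^p d_{o_i}(S_i).
\end{equation}
As in~\eqref{eq:f}, we have $f(O)\le f(S)+\sum_i f_{o_i}(S_i)$. Together with
\eqref{eq:d2} and~\eqref{eq:local}, this gives
\[
\phi(O)\le f(S)+\sum_{i=1}^p f_{s_i}(S_i)+\lambda\sum_{i=1}^p d_{s_i}(S_i).
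\]
The first sum is at most $\sum_i f_{s_i}(\{s_1,\dots,s_{i-1}\})\le f(S)$ by
submodularity, and the second equals $2d(S)$. Thus $\phi(O)\le2\phi(S)$.
\end{proof}

Neither proof applies one triangle inequality on top of another, so both
tolerate a weaker assumption on $d$.

\begin{corollary}
\label{cor:sigma}
Let $\sigma\ge1$, and replace the triangle inequality by
$d(x,y)\le\sigma\,[d(x,z)+d(z,y)]$. Then Theorems~\ref{thm:main}
and~\ref{thm:ls} hold with ratio $2\sigma$. For $0<\epsilon\le1$, ratio
$(2+\epsilon)\sigma$ can be reached for Problem~2 with
$O(\epsilon^{-1}p\log p)$ swaps.
\end{corollary}

\begin{proof}
Inequalities \eqref{eq:d} and~\eqref{eq:d2} now hold with $d(O)/\sigma$ on the
left. The two proofs therefore bound $f(O)+\lambda d(O)/\sigma$, which is at
least $\phi(O)/\sigma$, by twice the value of the output.

For the last claim, accept a swap only if it multiplies $\phi$ by more than
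$1+\epsilon/p$. This adds $\epsilon\phi(S)/p$ to the right side
of~\eqref{eq:local}, and $\epsilon\phi(S)$ to the final bound. A non-negative
submodular function is subadditive, so
$\phi(O)\le\sum_{\{u,v\}\subseteq O}\phi(\{u,v\})$. This is at most $\binom p2$
times the value of the starting basis, and the bound on the number of swaps
follows.
\end{proof}

For a cardinality constraint, the ratio $2\sigma$ is due to Abbasi Zadeh and
Ghadiri~\cite{AG}. For matroids, the earlier ratios known to us are their
$2\sigma^2$ and, for modular $f$, the $O(\sigma^{3/2})$ of Ghadiri, Santiago
and Shepherd~\cite{GSS}.

\section{Conclusion}
\label{sec:concl}

Once the optimal points are listed by nearness to the successive greedy points,
the greedy 2-approximation for max-sum diversification follows from the
triangle inequality and a telescoping sum. The proof also explains the greedy
score. Distances lose a factor of 2 in~\eqref{eq:d}, quality loses an additive
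$f(G)$ in~\eqref{eq:f}, and doubling the distance term turns both losses into
the same ratio.

For dispersion, Birnbaum and Goldman~\cite{BG} obtain the finer ratio
$(2p-2)/(p+b-2)$ when $b$ points are added at a time. We have treated only
$b=1$. Does their general bound also follow from a suitable ordering of the
optimal solution?

\end{document}
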